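\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title{Throughput and Buffer Size in a Production Line\\
       with General Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A line of $N$ stations with finite buffers and independent, identically
distributed service times at each station is considered. Its throughput is
known to be concave in the buffer sizes when the service times are exponential
or, more generally, new better than used. Concavity is shown to fail for
general service times, for every $N\geq2$. For two stations, the property that
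replaces it is determined: the throughput is always log-concave in the buffer
size, and no positive power of it is always concave. The proof rests on an
exact formula for the time saved by one more place in the buffer.
\end{abstract}

\section{Introduction}

Consider a workshop in which every part goes through the same machines, in the
same order. Between two consecutive machines stands a shelf with a limited
number of places. A machine stops when the shelf before it is empty, and also
when the shelf after it is full. The manager can raise the output by enlarging
a shelf, and naturally expects each new place to bring less than the previous
one.

In queueing terms, this workshop is a series of single-server stations with
blocking, and the manager expects the throughput to be a \emph{concave}
function of the buffer sizes. This property is commonly used to justify
procedures for buffer allocation, as in Gershwin and Schor~\cite{GerSch}. It
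cannot be checked on a formula, since no explicit expression of the throughput
is known for general service times, even with two stations.

A survey of these models is given by Dallery and Gershwin~\cite{DalGer}.
Concavity was proved for exponential service times by Anantharam and
Tsoucas~\cite{AnaTso} and by Meester and Shanthikumar~\cite{MeeSha}. Baccelli
and Liu~\cite{BacLiu} and Dallery, Liu and Towsley~\cite{DalLiuTow} extended it
to fork-join networks and to distributions of PERT type, which include the
Erlang laws. The widest class that we know of is that of Rajan and
Agrawal~\cite{RajAgr}, in which all service times are new better than used
(NBU). This assumption excludes the usual reason for installing a buffer,
namely a machine whose service is occasionally lengthened by a long repair.
Two results in the same vein concern other questions: Kumaran, Mandjes and
Stolyar~\cite{KumManSto} prove convexity of the loss in a fluid queue with
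constant output rate, and Stecke~\cite{Ste} shows that the throughput of a
closed network need not be concave in the workloads. As far as we know, it has
remained undecided whether concavity in the buffer sizes holds without any
assumption on the distributions.

Here we answer this question in the negative. Any line with finite variances
can be followed by one more station in such a way that the throughput is
strictly \emph{convex} in the size of the last buffer, over as long a range as
one wishes. Convexity also occurs for two machines of equal speed with rare
breakdowns and constant repair times. On the other hand, we prove that the
throughput of a two-station line is \emph{log-concave} for all service time
distributions with finite means, and that the logarithm cannot be replaced by
any positive power. We do not prove log-concavity for three stations or more.

Section~\ref{sec:model} describes the model. The blocking times of a
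two-station line are studied in Section~\ref{sec:block} and are used in
Section~\ref{sec:value} to evaluate the effect of one more place. The two main
theorems are in Section~\ref{sec:conc}, and Section~\ref{sec:appli} applies
them to classical models. The more technical proofs are gathered in the
Appendix.

\section{Description of the model}\label{sec:model}

An unlimited supply of jobs, numbered $1,2,\ldots$, waits in front of
station~$1$, and the line is initially empty. Job $n$ needs a service time
$\sigma_i(n)\geq0$ at station $i\in\{1,\ldots,N\}$. These variables are
independent, and the law of $\sigma_i(n)$ depends only on $i$ and has a finite
positive mean.

The buffer between stations $i$ and $i+1$ has size $K_i\geq1$. This means that
job $n$ cannot start at station $i$ before job $n-K_i$ has been completed at
station $i+1$. The completion times thus satisfy
\begin{equation}\label{eq:rec}
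 t_i(n)=\sigma_i(n)+\max\bigl(t_{i-1}(n),\,t_i(n-1),\,t_{i+1}(n-K_i)\bigr),
\end{equation}
where $t_i(n)=0$ if $n\leq0$ or $i\notin\{1,\ldots,N\}$.

We shall use the classical representation of~(\ref{eq:rec}) by longest paths
(see Muth~\cite{Mut}). Give the weight $\sigma_i(n)$ to the vertex $(i,n)$, and
draw arcs to it from $(i-1,n)$, $(i,n-1)$ and $(i+1,n-K_i)$. Then $t_i(n)$ is
the largest weight of a path from $(1,1)$ to $(i,n)$. There is a path from
$(i,n)$ to $(j,m)$ if and only if
\begin{equation}\label{eq:order}
 m\geq n\ \text{ when } j\geq i,\qquad
 m\geq n+K_j+\cdots+K_{i-1}\ \text{ when } j<i.
\end{equation}
This is a partial order. Since the weights are nonnegative, $t_N(M)$ is also the
largest weight of a chain of vertices $(i,n)$ with $n\leq M$. This quantity is
subadditive in the range of $n$, so Kingman's subadditive ergodic
theorem~\cite{Kin} shows that $t_N(M)/M$ converges, almost surely and in mean,
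to a constant $C$. We call $C$ the \emph{cycle time} and $\theta\eqdef1/C$ the
\emph{throughput}.

When only one buffer size $K$ varies, we write $C_K$, $\theta_K$ and
\[
 \Delta_K\eqdef C_K-C_{K+1}\geq0 .
\]

When $N=2$, we put $A_n\eqdef\sigma_1(n)$ and $B_n\eqdef\sigma_2(n)$, with means
$a$ and $b$. The letters $A$ and $B$ denote copies of these variables which are
independent of everything else. Clearly
\begin{equation}\label{eq:range}
 \max(a,b)\leq C_K\leq a+b .
\end{equation}
The two-station model covers the following systems:
\begin{itemize}
\item two machines with blocking after service and $K-2$ waiting places between
  them;
\item a closed cycle of two stations containing $K$ jobs;
\item the $M/G/1/K$ loss queue, when $A$ is exponential.
\end{itemize}

The \emph{reversed line} is obtained by exchanging the laws of $A$ and $B$, and
its quantities carry a tilde. Reading the paths backwards shows that it has the
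same cycle time~\cite{Mut}. Finally, $\st$ denotes the usual stochastic order.

\section{The stationary distribution of the blocking time}\label{sec:block}

In this section and the next one, $N=2$. Define, for $m\geq1$,
\begin{align}
 U_K(m)&\eqdef\bigl[t_2(m)-t_1(m+K-1)\bigr]^+, && K\geq1,\label{eq:defU}\\
 V_K(m)&\eqdef\bigl[t_2(m)-\max\bigl(t_1(m+K-2),\,t_2(m-1)\bigr)\bigr]^+,
                                             && K\geq2.\label{eq:defV}
\end{align}
Both are residual service times of job $m$ at station~$2$. The first is
measured when station~$1$ \emph{completes} job $m+K-1$, and is the time for
which this station is then blocked. The second is measured when station~$1$
\emph{starts} that job.

\begin{thm}\label{thm:block}
As $m\to\infty$, the laws of $U_K(m)$ and $V_K(m)$ increase stochastically to
the laws of random variables $U_K\st B$ and $V_K\st B$. Moreover,
\begin{align}
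 &C_K=a+\E U_K, && K\geq1,\label{eq:flow}\\
 &U_K\stackrel{d}{=}(V_K-A)^+, && K\geq2,\label{eq:UV}\\
 &U_{K+1}\st U_K\st V_{K+1}, && K\geq1,\label{eq:ordU}\\
 &V_{K+1}\st V_K, && K\geq2.\label{eq:ordV}
\end{align}
\end{thm}

The two inequalities in~(\ref{eq:ordU}) come from two different couplings. The
first says that a larger buffer reduces blocking. The second, together
with~(\ref{eq:UV}), says that the reduction is at most one service time of
station~$1$.

\begin{proof}
Let $\tau_m\eqdef\max(t_2(m-1),t_1(m))=t_2(m)-B_m$ be the instant at which job
$m$ starts at station~$2$, and set
\[
 r_m\eqdef t_1(m+K-1)-\tau_m,\qquad
 \Sigma_m\eqdef A_{m+1}+\cdots+A_{m+K-1},
\]
an empty sum being zero. Then
\begin{equation}\label{eq:UVr}
 U_K(m)=(B_m-r_m)^+,\qquad V_K(m)=(B_m-r_m+A_{m+K-1})^+ .
\end{equation}
We claim that
\begin{equation}\label{eq:r}
 r_1=\Sigma_1,\qquad
 r_{m+1}=\min\bigl(A_{m+K}+(r_m-B_m)^+,\ \Sigma_{m+1}\bigr).
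\end{equation}
Indeed, $r_{m+1}$ is the smaller of $t_1(m+K)-t_2(m)$ and $t_1(m+K)-t_1(m+1)$.
By~(\ref{eq:rec}), the first of these equals $A_{m+K}+(r_m-B_m)^+$ and the
second is at least $\Sigma_{m+1}$. In addition, no job $n\leq m+K$ is blocked
after time $\tau_{m+1}$, so that $r_{m+1}\leq\Sigma_{m+1}$. This
proves~(\ref{eq:r}). Its right-hand side is nondecreasing in $r_m$, and we use
this fact three times.

First, $r_2\leq\Sigma_2$, which is the initial value of the recursion when job
$1$ is deleted. Hence $r_{m+1}$ is at most the $m$-th term of that shifted
recursion. By~(\ref{eq:UVr}), the laws of $U_K(m)$ and $V_K(m)$ increase with
$m$. Both variables are at most $B_m$, because $r_m\geq0$ and, for $K\geq2$,
$r_m\geq A_{m+K-1}$. The limits therefore exist, and the means converge.

Secondly, let $r'_m$ refer to the buffer size $K+1$, with the same service
times. Then $r'_1=r_1+A_{K+1}$ and
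\[
 r'_{m+1}=A_{m+K+1}+\min\bigl((r'_m-B_m)^+,\ \Sigma_{m+1}\bigr).
\]
By induction $r'_m\leq r_m+A_{m+K}$, that is, $V_{K+1}(m)\geq U_K(m)$.

Thirdly, let $r''_m$ refer to the buffer size $K+1$ when job $n$ is given the
service time $A_{n-1}$ at station~$1$, where $A_0$ is one more independent
copy of $A$. Then $r''_1=A_1+\Sigma_1$ and
\[
 r''_{m+1}=\min\bigl(A_{m+K}+(r''_m-B_m)^+,\ A_{m+1}+\Sigma_{m+1}\bigr),
\]
so that $r''_m\geq r_m$. For this line, the variables~(\ref{eq:UVr}) are
$(B_m-r''_m)^+$ and $(B_m-r''_m+A_{m+K-1})^+$. They are at most $U_K(m)$ and
$V_K(m)$ respectively. Letting $m\to\infty$ gives~(\ref{eq:ordU})
and~(\ref{eq:ordV}).

For $K\geq2$, definition~(\ref{eq:defV}) shows that $V_K(m)$ is independent of
$A_{m+K-1}$, and~(\ref{eq:UVr}) gives $U_K(m)=(V_K(m)-A_{m+K-1})^+$. This
yields~(\ref{eq:UV}). Finally, station~$1$ is always either working or blocked:
\[
 t_1(n)=\sum_{j=1}^n A_j+\sum_{m=1}^{n-K}U_K(m).
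\]
Since $t_2(n-K)\leq t_1(n)\leq t_2(n)$, taking expectations and dividing by $n$
gives~(\ref{eq:flow}).
\end{proof}

\section{The value of one more place}\label{sec:value}

An extra place saves time only if it shortens a blocking period and if the
advance thus gained later shortens a starvation period. This observation
underlies the perturbation analysis of Ho, Eyler and Chien~\cite{HoEylChi}. The
next theorem gives it an exact form, in which the two effects are independent.

\begin{thm}\label{thm:value}
For all $K\geq1$,
\begin{equation}\label{eq:value}
 \Delta_K=\E\min\bigl(U_K,\wt V_{K+1}\bigr),
\end{equation}
where $U_K$ and $\wt V_{K+1}$ are taken independent.
\end{thm}

For instance, let $A$ and $B$ be exponential with mean $1$. Then $U_K$ and
$\wt V_{K+1}$ are exponential with probabilities $1/K$ and $2/(K+1)$, and
vanish otherwise. Formula~(\ref{eq:value}) gives $\Delta_K=1/(K(K+1))$, in
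agreement with the classical value $C_K=1+1/K$.

\begin{proof}[Proof of Theorem~\ref{thm:value}]
We keep only the first $M$ jobs and enlarge the buffer for one job at a time.
For $0\leq j\leq M$, let $G_j$ be the graph of Section~\ref{sec:model} in which
the arc from $(2,m)$ to the first station ends at $(1,m+K)$ if $m\leq j$, and
at $(1,m+K+1)$ if $m>j$. Arcs that end beyond job $M$ are omitted. Let $T_j$ be
the largest weight of a path from $(1,1)$ to $(2,M)$ in $G_j$. Then $T_0$ is the
value of $t_2(M)$ for the buffer size $K+1$, and $T_{M-K}$ is its value for the
buffer size $K$.

Let $t_i(\cdot)$ be the completion times for the size $K$. Let $s_i(m)$ be the
largest weight of a path from $(i,m)$ to $(2,M)$ for the size $K+1$, with
$s_i(m)=0$ for $m>M$. Fix $1\leq j\leq M-K$, put $n\eqdef j+K$, and define
\[
 \mathcal P\eqdef\{(1,m):m<n\}\cup\{(2,m):m\leq j\}.
\]
In both $G_{j-1}$ and $G_j$, no arc enters $\mathcal P$ from outside. The arcs
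within $\mathcal P$ are those of size $K$, and the arcs within its complement
are those of size $K+1$. Splitting a path at the arc by which it leaves
$\mathcal P$, we get
\[
 T_{j-1}=\max(Q_1,Q_2,Q_3),\qquad T_j=\max(Q_0,T_{j-1}),
\]
where
\begin{align*}
 Q_0&\eqdef t_2(j)+s_1(n),\\
 Q_1&\eqdef t_1(n-1)+s_1(n),\\
 Q_2&\eqdef t_2(j)+\max\bigl(s_2(j+1),s_1(n+1)\bigr),\\
 Q_3&\eqdef\max_{j<m<n}\bigl[t_1(m)+s_2(m)\bigr]\ \leq\ t_1(n-1)+s_2(j+1).
\end{align*}
Here $Q_3=-\infty$ if $K=1$, and the formula for $T_j$ uses
$s_1(n)\geq s_1(n+1)$. Put
\begin{align*}
 X&\eqdef Q_0-Q_1=t_2(j)-t_1(n-1),\\
 Y&\eqdef Q_0-Q_2=s_1(n)-\max\bigl(s_2(j+1),s_1(n+1)\bigr).
\end{align*}
Since $Q_0-Q_3\geq X+Y$, the term $Q_3$ plays no role when $X$ and $Y$ are both
positive. Therefore
\[
 T_j-T_{j-1}=\min(X^+,Y^+).
\]

The variable $X^+=U_K(j)$ depends only on the weights in $\mathcal P$, and $Y$
only on the other weights, so they are independent. Moreover,
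\[
 \tilde t_1(m)\eqdef s_2(M+1-m),\qquad \tilde t_2(m)\eqdef s_1(M+1-m)
\]
are the completion times of a reversed line with buffer size $K+1$.
By~(\ref{eq:defV}), $Y^+=\wt V_{K+1}(M+1-n)$. Summing over $j$, we obtain
\[
 \E T_{M-K}-\E T_0=\sum_{j=1}^{M-K}\int_0^\infty
   P\bigl(U_K(j)>x\bigr)\,P\bigl(\wt V_{K+1}(M+1-K-j)>x\bigr)\,dx .
\]
By Theorem~\ref{thm:block} and monotone convergence, the integral is bounded by
the right-hand side of~(\ref{eq:value}), and tends to it when $j$ and $M-j$ both
tend to infinity. It remains to divide by $M$ and let $M\to\infty$.
\end{proof}

\section{Concavity properties of the throughput}\label{sec:conc}

\subsection{Log-concavity}

Theorems~\ref{thm:block} and~\ref{thm:value} reduce the comparison of
$\Delta_{K-1}$ and $\Delta_K$ to the following inequality.

\begin{lem}\label{lem:min}
Let $X$, $X_0$, $Y$ and $Y_0$ be nonnegative integrable random variables such
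that
\[
 (X-A)^+\st X_0\st X,\qquad (Y-B)^+\st Y_0\st Y.
\]
Then, the two variables in each minimum being independent,
\[
 \E\min(X,Y)-\E\min(X_0,Y_0)\ \geq\
 \frac{(\E X-\E X_0)(\E Y-\E Y_0)}{\max(a,b)} .
\]
\end{lem}

\begin{proof}
This is done in Appendix~\ref{app:min}.
\end{proof}

\begin{thm}\label{thm:log}
Let $N=2$. For all service time distributions and all $K\geq2$,
\begin{equation}\label{eq:main}
 \Delta_{K-1}-\Delta_K\ \geq\ \frac{\Delta_{K-1}\,\Delta_K}{\max(a,b)} .
\end{equation}
In particular, the cycle time is convex in $K$ and the throughput is
log-concave:
\begin{equation}\label{eq:log}
 \theta_K^2\ \geq\ \theta_{K-1}\,\theta_{K+1}.
\end{equation}
\end{thm}

\begin{proof}
Relations~(\ref{eq:UV})--(\ref{eq:ordV}), for the line and for the reversed
line, give
\begin{align*}
 (U_{K-1}-A)^+\st(V_K-A)^+&\stackrel{d}{=}U_K\st U_{K-1},\\
 (\wt V_K-B)^+&\stackrel{d}{=}\wt U_K\st\wt V_{K+1}\st\wt V_K .
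\end{align*}
We can thus apply Lemma~\ref{lem:min} with $X=U_{K-1}$, $X_0=U_K$, $Y=\wt V_K$
and $Y_0=\wt V_{K+1}$. By Theorem~\ref{thm:value}, its left-hand side is
$\Delta_{K-1}-\Delta_K$. By~(\ref{eq:flow}), $\E X-\E X_0=\Delta_{K-1}$.

Applying~(\ref{eq:flow}) and~(\ref{eq:UV}) to the reversed line, we have
\[
 \E\wt V_K=\E\wt U_K+\E\min(\wt V_K,B)=C_K-b+\E\min(\wt V_K,B).
\]
The last term is nonincreasing in $K$ by~(\ref{eq:ordV}). Hence
$\E Y-\E Y_0\geq\Delta_K$, which proves~(\ref{eq:main}). Finally,
\[
 C_{K-1}C_{K+1}-C_K^2=C_K(\Delta_{K-1}-\Delta_K)-\Delta_{K-1}\Delta_K ,
\]
and this is nonnegative by~(\ref{eq:main}) and~(\ref{eq:range}).
\end{proof}

It follows that the throughput of two stations is never far from a concave
function.

\begin{cor}\label{cor:env}
Let $N=2$ and let $\hat\theta$ be the least concave majorant of
$(\theta_K)_{K\geq1}$. Then
\[
 \theta_K\leq\hat\theta_K\leq\frac{2}{e\log2}\,\theta_K<1.062\,\theta_K .
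\]
\end{cor}

\begin{proof}
The value $\hat\theta_K$ is the supremum of $(1-x)\theta_i+x\theta_j$ over the
integers $i\leq j$ and the $x\in[0,1]$ such that $K=(1-x)i+xj$.
By~(\ref{eq:range}), the ratio $y\eqdef\theta_j/\theta_i$ lies in $[1,2]$.
By~(\ref{eq:log}), $\theta_K\geq\theta_iy^x$. The result follows from
\[
 (1-x+xy)\,y^{-x}\leq(1+x)\,2^{-x}\leq\frac{2}{e\log2}.\qedhere
\]
\end{proof}

\subsection{Failure of concavity}

We now return to an arbitrary number $N\geq2$ of stations.

\begin{thm}\label{thm:fail}
Fix a line of $N-1$ stations with cycle time $\gamma$, whose service times have
finite variances. Let $s>0$, $0<b<s\gamma$ and $L\geq3$. Add a buffer of size
$K$ and a last station whose service time equals $T$ with probability $b/T$,
and $0$ otherwise. If $T$ is large enough, then
\begin{equation}\label{eq:fail}
 \theta_{K-1}^s+\theta_{K+1}^s>2\,\theta_K^s,\qquad\text{for all }1<K<L.
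\end{equation}
\end{thm}

\begin{proof}
This is done in Appendix~\ref{app:proofs}.
\end{proof}

With $s=1$, this disproves concavity for every $N\geq2$. With $N=2$ and $s$
small, it shows that Theorem~\ref{thm:log} is best possible on the scale of
powers.

The reason for the convexity is as follows. During a long service at the last
station, the rest of the line goes on working. Each new place hides in this way
a fixed \emph{fraction} of the upstream work that is not yet hidden. As long as
this work is the larger part of the cycle time, the throughput grows roughly
geometrically.

\subsection{Remarks and problems}

\begin{enumerate}
\item The zero service times in Theorem~\ref{thm:fail} are only a convenience.
  By the path representation, replacing each $\sigma_i$ by $\sigma_i'$ changes
  the cycle time by at most $\sum_i\E|\sigma_i-\sigma_i'|$. The strict
  inequalities~(\ref{eq:fail}) therefore persist for nearby laws, which can be
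  chosen smooth and bounded away from zero.
\item For $N\geq3$, concavity can fail even when all stations have the same
  mean. Let the first $N-1$ stations be exponential with mean $1$. The first
  two of them already give $\gamma\geq1+1/K_1$, so Theorem~\ref{thm:fail}
  applies with $s=b=1$. We do not know whether equal means imply concavity when
  $N=2$.
\item We do not know either whether~(\ref{eq:log}) holds for each buffer of a
  longer line. Our proof relies on the one-dimensional recursion~(\ref{eq:r}),
  which is special to two stations.
\end{enumerate}

\section{Applications to classical models}\label{sec:appli}

\subsection{The $M/G/1/K$ queue}

Let $A$ be exponential with rate $\lambda$, and let $\pi_K$ be the loss
probability, so that $\theta_K=\lambda(1-\pi_K)$. By Theorem~\ref{thm:log},
$1-\pi_K$ is log-concave. Theorem~\ref{thm:fail}, with $\gamma=1/\lambda$, shows
that for \emph{every} load $\lambda b<1$ there is a service time distribution
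for which $\pi_K$ is not convex in $K$.

\subsection{A line with one deterministic station}

Let $A=1$, and let $B$ equal $T$ with probability $p\in(0,1)$ and $0$
otherwise. In this case the estimate~(\ref{eq:approx}) of the Appendix is
exact, and reads
\begin{equation}\label{eq:exact}
 C_K=pT+(1-p)^{K-1},\qquad 1\leq K\leq T+1 .
\end{equation}
Take $T=3$ and $p=1/5$. With zero, one and two waiting places between the
machines, the throughputs are
\[
 \theta_2=\frac57,\qquad\theta_3=\frac{25}{31},\qquad\theta_4=\frac{125}{139}.
\]
The first place brings $20/217=0.0921\ldots$, and the second brings
$400/4309=0.0928\ldots$

For $T=2$ and $p\leq1/2$, formula~(\ref{eq:exact}) gives $\max(a,b)=1$ and
$\Delta_1-\Delta_2=\Delta_1\Delta_2/(1-p)$. Letting $p\to0$, we see that the
right-hand side of~(\ref{eq:main}) cannot be multiplied by any constant larger
than $1$.

\subsection{Two machines with breakdowns}

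The following transfer line is of the kind introduced by Buzacott~\cite{Buz},
but with constant repair times. Both machines need one unit of time per job.
During each job, machine $i$ breaks down with probability $p_i\in(0,1)$, and the
service is then lengthened by $R_i>0$. Put $q_1\eqdef1-p_1$.

\begin{pro}\label{pro:break}
Let $L\geq4$, $R_2\geq L-2$ and $R_1\geq(L-1)(R_2+1)$. Then, for
$2\leq K\leq L$,
\begin{equation}\label{eq:break}
 C_K=1+p_1R_1+p_2\,q_1^{K-1}\Bigl[R_2-\frac{(K-2)\,p_1}{p_1+q_1p_2}\Bigr].
\end{equation}
For any fixed $p_2$, $R_1$ and $R_2$, and for all small enough $p_1$, the
throughput is strictly convex on $\{2,\ldots,L\}$.
\end{pro}

\begin{proof}
This is done in Appendix~\ref{app:proofs}.
\end{proof}

Since $p_2$ is arbitrary, concavity fails for machines whose efficiencies are
as close to $1$ as one wishes.

\appendix
\section{Appendix}

\subsection{An inequality for minima of independent variables}\label{app:min}

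\begin{proof}[Proof of Lemma~\ref{lem:min}]
Put $c\eqdef\max(a,b)$. Represent the four laws by their \emph{nonincreasing}
quantile functions on $(0,1)$, written $X(u)$, $X_0(u)$, $Y(v)$ and $Y_0(v)$.
By assumption, the functions
\[
 \xi(u)\eqdef X(u)-X_0(u),\qquad\eta(v)\eqdef Y(v)-Y_0(v)
\]
are nonnegative.

Recall that the integral over $(0,u)$ of the nonincreasing quantile function of
a variable is at least the integral of this variable over any event of
probability $u$. Let $W$ be uniform on $(0,1)$ and independent of $A$. Since
$(X(W)-A)^+\st X_0$,
\[
 \int_0^uX_0(w)\,dw\ \geq\ \E\bigl[(X(W)-A)^+\,\mathbf 1_{\{W<u\}}\bigr]
 \ \geq\ \int_0^uX(w)\,dw-au .
\]
The same argument applies to $Y$. Hence, for every interval $I\subset(0,1)$
with left endpoint $0$,
\begin{equation}\label{eq:init}
 \int_I\xi\leq c\,|I|,\qquad\int_I\eta\leq c\,|I| .
\end{equation}

Let $D\eqdef\{(u,v)\in(0,1)^2:X(u)\leq Y(v)\}$. The difference
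\[
 \min\bigl(X(u),Y(v)\bigr)-\min\bigl(X_0(u),Y_0(v)\bigr)
\]
is at least $\xi(u)$ on $D$, and at least $\eta(v)$ on the complement $D^c$.
For fixed $u$, the section of $D$ is empty or an interval with left endpoint
$0$. For fixed $v$, the same is true of the section of $D^c$.
By~(\ref{eq:init}),
\begin{align*}
 \E\min(X,Y)-\E\min(X_0,Y_0)
 &\geq\iint_D\xi(u)\,du\,dv+\iint_{D^c}\eta(v)\,du\,dv\\
 &\geq\frac1c\iint_D\xi(u)\eta(v)\,du\,dv
     +\frac1c\iint_{D^c}\xi(u)\eta(v)\,du\,dv\\
 &=\frac1c\,(\E X-\E X_0)(\E Y-\E Y_0).\qedhere
\end{align*}
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:fail} and
            Proposition~\ref{pro:break}}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Put $p\eqdef b/T$ and $q\eqdef1-p$. For $i<N$, put
$c_i\eqdef K_i+\cdots+K_{N-2}$, so that $c_{N-1}=0$. Call the vertex $(N,m)$
\emph{long} if its weight is $T$. By~(\ref{eq:order}), the vertices which are
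not comparable with $(N,m)$ are the $(i,n)$ such that
\[
 i<N,\qquad m<n<m+K+c_i .
\]
Let $Z_m$ be their total weight. It is independent of the last station, and its
law has a finite second moment and does not depend on $m$ or $T$.

Let $t^*(M)$ be the largest weight of a chain, among the first $M$ jobs, that
contains all the long vertices. Any chain can be turned into such a chain by
inserting the missing long vertices and deleting the vertices which are not
comparable with them. Hence
\begin{equation}\label{eq:star}
 0\leq t_N(M)-t^*(M)\leq
 \sum_{m=1}^M\mathbf 1_{\{(N,m)\text{ is long}\}}\,(Z_m-T)^+ .
\end{equation}

If $(N,m)$ and $(N,m+g)$ are consecutive long vertices, the vertices $(i,n)$
with $i<N$ that lie between them in the order~(\ref{eq:order}) are those with
$m+K+c_i\leq n\leq m+g$. The chain that defines $t^*$ is optimized separately
on each of these disjoint sets. Let $h(j)$ be the expected largest weight of a
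chain in
\[
 \{(i,n):i<N,\ 1+c_i\leq n\leq j\},
\]
with $h(j)=0$ for $j\leq0$. A gap $g$ has probability $pq^{g-1}$ and
contributes $h(g-K+1)$ on average, and successive gaps and their contributions
are i.i.d. By the law of large numbers, as $M$ runs through the indices of the
long vertices,
\[
 \frac{t^*(M)}{M}\ \longrightarrow\
 p\Bigl[T+\sum_{g\geq1}pq^{g-1}h(g-K+1)\Bigr]=b+\gamma_p\,q^{K-1},
\]
where $\gamma_p\eqdef p^2\sum_{j\geq1}q^{j-1}h(j)$ does not depend on $K$.
Together with~(\ref{eq:star}) and the ergodic theorem, this gives
\begin{equation}\label{eq:approx}
 0\ \leq\ C_K-\bigl(b+\gamma_p\,q^{K-1}\bigr)\ \leq\ p\,\E(Z_1-T)^+ .
\end{equation}
When $N=2$ and $A=1$, we have $h(j)=j$, $\gamma_p=1$ and $Z_1=K-1$, which
proves~(\ref{eq:exact}).

Now let $T\to\infty$, so that $p\to0$. The set that defines $h(j)$ differs from
the set of all vertices $(i,n)$ with $i<N$ and $n\leq j$ by a bounded number of
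vertices. Hence $h(j)/j\to\gamma$, and therefore $\gamma_p\to\gamma$. Moreover,
\[
 p\,\E(Z_1-T)^+\leq\frac{p^2}{b}\,
 \E\bigl[Z_1^2\,\mathbf 1_{\{Z_1>T\}}\bigr]=o(p^2).
\]
Put $f(x)\eqdef(b+\gamma_pe^{-x})^{-s}$ and $\delta\eqdef-\log q\sim p$. Since
$z\mapsto z^{-s}$ is Lipschitz on $[b,\infty)$, we get
$\theta_K^s=f((K-1)\delta)+o(p^2)$ for $1\leq K\leq L$. Since
\[
 f''(x)=\frac{s\gamma_pe^{-x}\,(s\gamma_pe^{-x}-b)}{(b+\gamma_pe^{-x})^{s+2}},
\]
it follows that, for $1<K<L$,
\[
 \theta_{K-1}^s-2\theta_K^s+\theta_{K+1}^s
 =p^2\,\frac{s\gamma\,(s\gamma-b)}{(b+\gamma)^{s+2}}+o(p^2).
\]
This is positive for large $T$, because $b<s\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:break}]
We use the recursion~(\ref{eq:r}), and put $k\eqdef K-1\geq1$. Say that $m$ is
\emph{covered} if machine~$1$ breaks down during one of the jobs
$m+1,\ldots,m+k$. The first $k$ values of $m$ are ignored below; they do not
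affect the limit.

If machine~$1$ breaks down during job $n$, then $r_{n-k}\geq A_n=1+R_1$. For
$n-k\leq m<n$ we have $\Sigma_m\geq A_n$, so~(\ref{eq:r}) gives by induction
\[
 r_m\geq1+R_1-(m-n+k)R_2 .
\]
Thus every covered $m$ satisfies $r_m-B_m\geq R_1-kR_2\geq k$, and in
particular $U_K(m)=0$.

If $m$ is not covered, then $r_m=\min(1+(r_{m-1}-B_{m-1})^+,k)$ lies in $[1,k]$.
Since $k\leq1+R_2$, there are three cases:
\begin{itemize}
\item $r_m=k$, if $m-1$ is covered;
\item $r_m=1$, if $m-1$ is not covered and machine~$2$ breaks down during job
  $m-1$;
\item $r_m=r_{m-1}$ otherwise.
\end{itemize}
Go backwards from an uncovered $m$. At each step, the first two cases have
conditional probabilities $p_1$ and $q_1p_2$. As $m\to\infty$, the first case is
therefore met before the second with probability $p_1/(p_1+q_1p_2)$.

Now $U_K(m)$ equals $1+R_2-r_m$ if $m$ is uncovered and machine~$2$ breaks down
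during job $m$, and it vanishes otherwise. This event has probability
$p_2q_1^k$. Formula~(\ref{eq:break}) thus follows from~(\ref{eq:flow}), with
$a=1+p_1R_1$.

Put $\epsilon\eqdef p_2R_2$ and $\kappa\eqdef p_2/(p_1+q_1p_2)$. For
$2\leq K<L$, formula~(\ref{eq:break}) gives
\[
 \Delta_K=p_1\,q_1^{K-1}\bigl[\epsilon+\kappa\,(1-(K-1)p_1)\bigr].
\]
As $p_1\to0$, we have $\kappa\to1$, $C_K\to1+\epsilon$,
$\Delta_K\sim(1+\epsilon)p_1$ and, for $2<K<L$,
$\Delta_{K-1}-\Delta_K\sim(2+\epsilon)p_1^2$. Consequently,
\begin{align*}
 C_{K-1}C_KC_{K+1}\,(\theta_{K-1}-2\theta_K+\theta_{K+1})
 &=2\Delta_{K-1}\Delta_K-C_K(\Delta_{K-1}-\Delta_K)\\
 &=\epsilon(1+\epsilon)\,p_1^2+o(p_1^2),
\end{align*}
which is positive for small $p_1$.
\end{proof}

\end{document}
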